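\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\irt}{\mathcal{J}(r,t)}
\newcommand{\cF}{\mathcal{F}}
\let\sm=\smallsetminus

\begin{document}

\title{A shorter tale of stars and cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an $rt^2$-uniform hypergraph on $n$ vertices in which the size of the
intersection of any two edges is divisible by $t$ or at least $rt(t-1)$.
{\L}uczak, Polcyn, and Reiher proved that if $n$ is large and there are more than
$\binom{\lfloor n/t\rfloor}{rt}$ edges, then some vertex lies in at least a
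$1/(3t)$ fraction of them. We give a short, self-contained proof of this theorem.
It uses neither the sunflower lemma nor linear algebra. A random ordering of the
vertices makes the intersections of edges well behaved, and the exceptional edges
are then counted by means of small subsets that determine them.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} $H$ is a family of $k$-element subsets, called \emph{edges}, of
a finite vertex set~$V$. We write $|H|$ for its number of edges and $\Delta(H)$ for
its maximum vertex degree. It is \emph{$I$-intersecting} if $|e\cap f|\in I$ for all
$e,f\in H$. The question of how large such a hypergraph can be goes back to
Erd\H{o}s, Ko, and Rado~\cite{EKR} and to Deza, Erd\H{o}s, and Frankl~\cite{DEF};
see~\cite{K} for a survey.

Throughout the article $r\ge 1$ and $t\ge 2$ are integers, and
\[
	\ell=rt\,,\qquad k=\ell t\,,\qquad s=k-\ell\,,\qquad
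	I=\{j\colon t\mid j \text{ or } j\ge s\}\,.
\]
Following~\cite{LPR}, we denote the class of $I$-intersecting $k$-graphs by $\irt$.

Two kinds of members of this class can have $\Theta(n^\ell)$ edges on $n$ vertices.
In a \emph{star} all edges contain a fixed $s$-set, the \emph{centre}. In a
\emph{thick clique} one fixes $\lfloor n/t\rfloor$ disjoint $t$-sets and takes all
unions of $\ell$ of them as edges. The centre of a star lies in every edge, whereas
the degrees in a thick clique are only $O(n^{\ell-1})$. {\L}uczak, Polcyn, and
Reiher~\cite[Theorem~1.1]{LPR} showed that small degrees become impossible as soon
as the size of the thick clique is exceeded.

\begin{theorem}[{\L}uczak, Polcyn, and Reiher]\label{thm:main}
	Given $r\ge 1$ and $t\ge 2$, there is an $n_0$ with the following property.
	If $H\in\irt$ has $n\ge n_0$ vertices and
	$|H|\ge\binom{\lfloor n/t\rfloor}{rt}+1$, then $\Delta(H)\ge |H|/(3t)$.

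	In contrast, a thick clique on $n\ge rt^2$ vertices belongs to $\irt$, has
	$\binom{\lfloor n/t\rfloor}{rt}$ edges, and has maximum degree
	$\binom{\lfloor n/t\rfloor-1}{rt-1}$.
\end{theorem}

The case $r=1$, $t=2$ had been treated earlier by {\L}uczak and Polcyn~\cite{LP}.
The only proof of the general case that we know of is the one in~\cite{LPR}. It
passes through a structure theorem, whose proof combines the sunflower lemma, a
linear algebra bound, and a decomposition lemma for divisible set systems, and then
estimates five types of left-over edges separately.

Our purpose is to give a simpler proof, which needs none of these tools and yields
$n_0=2^{O(k^2)}$. We bound all left-over edges at once
(Theorem~\ref{thm:str}). After discarding all but a constant fraction of them, we
take in each remaining edge a minimal subset that identifies it. If this subset had
$\ell$ or more vertices, the edge would belong to the thick part or to a star. So
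it has at most $\ell-1$ vertices, and there are few such subsets.

Several ideas are borrowed. The division into a thick part, stars, and a remainder
comes from~\cite{LP,LPR}, as does the final averaging over the stars. The use of
two consecutive members of $I$ to force an edge to contain a centre is also taken
from~\cite{LPR}. Lemma~\ref{lem:clean} is a weak form of F\"uredi's homogeneous
subfamily theorem~\cite{F}. It is closest to the variant of Janzer, Jin, Sudakov,
and Wu~\cite[Section~2]{JJSW}, who use a random colouring where we use a random
ordering in the manner of Lubell~\cite{L}. Counting edges by subsets that lie in no
other edge is a standard device of Frankl and F\"uredi~\cite{FF}. No result from
these papers is assumed.

Section~\ref{sec:str} states our structure theorem, and Section~\ref{sec:deg}
derives Theorem~\ref{thm:main} from it. Section~\ref{sec:tool} contains the one
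auxiliary lemma, and Section~\ref{sec:proof} the proof of the structure theorem.

\section{The structure theorem}\label{sec:str}

Let $H\in\irt$ have vertex set $V$, where $|V|=n$. Call two vertices equivalent if
they lie in exactly the same edges. The equivalence classes will simply be called
\emph{classes}, and a class with exactly $t$ vertices is a \emph{team}. Let $T$ be
the union of all teams and put $U=V\sm T$. Note that every edge is a union of
classes.

For an $s$-set $S\subseteq V$, let $B_S$ be the set of non-isolated vertices
$w\in U\sm S$ for which the intersection of all edges through $w$ equals
$S\cup\{w\}$. Since $w$ determines $S$, the sets $B_S$ are pairwise disjoint
subsets of $U$. Put
\[
	H_S=\{e\in H\colon S\subseteq e\subseteq S\cup B_S\}\,.
\]
This is a star with centre $S$ and at most $\binom{|B_S|}{\ell}$ edges.

\begin{definition}
	An edge of $H$ is \emph{thick} if it is contained in $T$, and it is a
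	\emph{star edge} if it belongs to some $H_S$. All other edges are \emph{stray}.
\end{definition}

From now on let $C=4^{k^2}$.

\begin{theorem}\label{thm:str}
	Every $H\in\irt$ on $n$ vertices has at most $C|U|n^{\ell-2}$ stray edges.
\end{theorem}

This is cruder than the structure theorem \cite[Theorem~2.2]{LPR}, which also
distinguishes between two kinds of vertices outside the teams. What matters for
Theorem~\ref{thm:main} is only that the bound is proportional to $|U|$.

\section{Minimum maximum degree}\label{sec:deg}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Put $N=\lfloor n/t\rfloor$. In a thick clique all intersections of edges have
	size divisible by $t$, there are $\binom N\ell$ edges, and every non-isolated
	vertex has degree $\binom{N-1}{\ell-1}$. This is the second assertion.

	For the first, let $H\in\irt$ have $n\ge n_0=12Ck^\ell$ vertices and
	$m>\binom N\ell$ edges. As $N-\ell+1>(n-k)/t$ and $\ell!\,t^\ell\le k^\ell$,
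	we have
	\begin{equation}\label{eq:m}
		\ell!\,m\ge\Bigl(\frac{n-k}{t}\Bigr)^{\ell}\ge 0.9\Bigl(\frac nt\Bigr)^{\ell}
		\qquad\text{and hence}\qquad
		Cn^{\ell-2}\le 0.1\,\frac mn\,.
	\end{equation}

	Let $q$ be the number of teams and $u=|U|=n-qt$. There are at most
	$\binom q\ell\le\binom N\ell$ thick edges, so some edge meets $U$. It does so in
	a multiple of $t$ vertices, whence $u\ge t$ and $q\le N-1$. In particular
	$q(N+1)\le N^2$, and therefore
	\begin{equation}\label{eq:thick}
		\binom q\ell\le\Bigl(\frac qN\Bigr)^2\binom N\ell
		\le\frac q{N+1}\binom N\ell\le\Bigl(1-\frac un\Bigr)\binom N\ell\,.
	\end{equation}
	Thus at least $um/n$ edges are not thick. By Theorem~\ref{thm:str}
	and~\eqref{eq:m}, at least $du$ of them are star edges, where $d=0.9\,m/n$.

	Since $\sum_S|B_S|\le u$, there is a set $S$ with $b=|B_S|>0$ and
	$|H_S|\ge db$. Comparing this with $|H_S|\le b^\ell/\ell!$ gives
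	$b^{\ell-1}\ge\ell!\,d$, so
	\begin{equation}\label{eq:star}
		|H_S|\ge d\,(\ell!\,d)^{1/(\ell-1)}\,.
	\end{equation}
	Finally, \eqref{eq:m} and $t\le 2^{\ell-1}$ yield
	$\ell!\,d\ge 0.81\,n^{\ell-1}/t^\ell\ge 0.81\bigl(n/(2t)\bigr)^{\ell-1}$.
	Consequently
	\[
		\Delta(H)\ge|H_S|\ge 0.9\,\frac mn\cdot 0.81\,\frac n{2t}>\frac m{3t}\,.
		\qedhere
	\]
\end{proof}

The same computation gives a little more. The next statement is not needed for
Theorem~\ref{thm:main}. It contains the stability assertion of
\cite[Theorem~3.1]{LPR}, as well as the leading term of the bound given there for
the size of the largest star.

\begin{prop}
	Fix $r$ and $t$, let $n\to\infty$, and put $N=\lfloor n/t\rfloor$. Suppose that
	$H\in\irt$ has $n$ vertices and $m\ge\binom N\ell-\frac23\binom{N-1}{\ell-1}$
	edges, and is not contained in a thick clique. Then $H$ contains a star with at
	least
	\[
		(1-o(1))\,\frac mn\Bigl(\frac{\ell!\,m}n\Bigr)^{1/(\ell-1)}
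		\ge(1-o(1))\,\frac m{2t}
	\]
	edges.
\end{prop}

\begin{proof}
	Some edge meets $U$, so again $q\le N-1$ and~\eqref{eq:thick} holds. The number
	of edges that are not thick is at least
	$m-\binom{N-1}\ell\ge\frac13\binom{N-1}{\ell-1}$ and, by Theorem~\ref{thm:str},
	at most $u^\ell+Cun^{\ell-2}$. Hence $u\to\infty$. Since
	$\binom N\ell\le m+O(m/n)$, it follows from~\eqref{eq:thick} and
	Theorem~\ref{thm:str} that there are at least $(1-o(1))um/n$ star edges.
	So~\eqref{eq:star} holds with $d=(1-o(1))m/n$. The displayed inequality follows
	from $\ell!\,m\ge(1-o(1))(n/t)^\ell$ and $t\le 2^{\ell-1}$.
\end{proof}

\section{A tool}\label{sec:tool}

Let $H\in\irt$. We call a set $X\subseteq V$ \emph{admissible} if $|X\cap g|\in I$
for every $g\in H$. Edges are admissible, but their intersections need not be. This
can be repaired at the cost of a constant factor.

\begin{lemma}\label{lem:clean}
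	Every $G\subseteq H$ has a subfamily $G^*$ with $|G^*|\ge|G|/C$ such that every
	intersection of one or more edges of $G^*$ is admissible.
\end{lemma}

\begin{proof}
	For each inadmissible set $X$ fix an edge $g_X\in H$ with
	$|X\cap g_X|\notin I$. For $e\in G$ let $D_e$ be the union of $e$ and the edges
	$g_X$ over all inadmissible $X\subsetneq e$, so that $|D_e|\le k2^k$. Order $V$
	uniformly at random, and let $G^*$ consist of those $e\in G$ which form an
	initial segment of $D_e$. Each $e\in G$ is selected with probability
	$\binom{|D_e|}{k}^{-1}\ge(k2^k)^{-k}\ge 1/C$, so we may fix an ordering with
	$|G^*|\ge|G|/C$.

	Suppose that the intersection $X$ of some edges $e_1,\dots,e_p\in G^*$ is
	inadmissible. Each $e_i$ meets $g_X\sm X$, because $|e_i\cap g_X|$ is in $I$ and
	$|X\cap g_X|$ is not. As $e_i$ is an initial segment of $D_{e_i}\supseteq g_X$,
	it contains the first vertex of $g_X\sm X$. This vertex thus lies in
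	$e_1\cap\dots\cap e_p=X$, a contradiction.
\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

Let $G$ be the set of stray edges, let $G^*$ be given by Lemma~\ref{lem:clean}, and
put
\[
	\cF=G^*\cup\{T\}\,.
\]
Call a set \emph{closed} if it is the intersection of one or more members of $\cF$.
Every closed set is a union of classes. Moreover, every closed set is admissible.
Indeed, if $T$ is among the sets being intersected, then the intersection is a union
of teams and meets each edge in a multiple of $t$ vertices. Otherwise
Lemma~\ref{lem:clean} applies.

An edge $e\in G^*$ is not thick, so no other member of $\cF$ contains it. We can
therefore choose an inclusion-minimal set $W_e\subseteq e$ that is contained in no
member of $\cF\sm\{e\}$. Distinct edges receive distinct sets, and since $T\in\cF$,
each $W_e$ meets~$U$.

\begin{claim}\label{cl:small}
	We have $|W_e|\le\ell-1$ for every $e\in G^*$.
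\end{claim}

\begin{proof}
	Write $W=W_e$ and suppose that $|W|\ge\ell$. By minimality, for each $w\in W$
	there is some $f_w\in\cF$ with $f_w\cap W=W\sm\{w\}$. Let $K_w\subseteq e$ be
	the smallest closed set containing $w$, and put
	\[
		P_w=K_w\sm f_w\,.
	\]
	Then $P_w$ is a union of classes. If $v\in W\sm\{w\}$, then $v\in f_w$ and hence
	$K_v\subseteq f_w$. So
	\begin{equation}\label{eq:private}
		w\in P_w\subseteq K_w
		\quad\text{and}\quad
		P_w\cap K_v=\varnothing
		\qquad\text{for all distinct } v,w\in W\,.
	\end{equation}
	The sets $K_w$ and $K_w\cap f_w$ are closed, hence admissible, and $P_w$ is
	their difference. As $t\mid s$, all members of $I$ not exceeding $s$ are
	multiples of $t$. Therefore
	\begin{equation}\label{eq:div}
		\text{if } g\in H \text{ and } |g\cap K_w|\le s\,,
		\text{ then } t \text{ divides } |g\cap P_w|\,.
	\end{equation}

	\smallskip
	\noindent\emph{Case 1: $|K_w|\le s$ for all $w\in W$.}
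	\smallskip

	By~\eqref{eq:private} and by~\eqref{eq:div} with $g=e$, the sets $P_w$ are
	pairwise disjoint subsets of $e$ of size at least $t$. There are at least $\ell$
	of them and $|e|=\ell t$, so they partition $e$ into $t$-sets. Now
	\eqref{eq:div} says that every edge contains all of $P_w$ or none of it. Being a
	union of classes, $P_w$ is thus a single class, that is, a team. Hence $e$ is
	thick, a contradiction.

	\smallskip
	\noindent\emph{Case 2: $|K_v|>s$ for some $v\in W$.}
	\smallskip

	Put $S=e\sm W$, so that $|S|\le s$. By~\eqref{eq:private} we have
	$K_w\subseteq S\cup\{w\}$ for all $w\in W$. It follows that $|S|=s$ and
	$K_v=S\cup\{v\}$.

	Let $w\in W\sm\{v\}$. Since $P_w$ avoids $K_v\supseteq S$, we get $P_w=\{w\}$.
	By~\eqref{eq:div}, every edge $g$ through $w$ satisfies $|g\cap K_w|>s$, which
	means that
	\[
		K_w=S\cup\{w\}\subseteq g\,.
	\]
	Furthermore $\{w\}=P_w$ is a class, so $w\notin T$, and hence $K_w$ is an
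	intersection of edges through $w$. Thus $S\cup\{w\}$ is exactly the intersection
	of all edges through $w$, and $w\in B_S$.

	Such a vertex $w$ exists because $\ell\ge 2$, and we have just seen that
	$|K_w|>s$. Exchanging the roles of $v$ and $w$ gives $v\in B_S$ as well. So
	$W\subseteq B_S$ and $e$ is a star edge, which is again a contradiction.
\end{proof}

By Claim~\ref{cl:small}, each $W_e$ is the set of entries of a sequence in
$U\times V^{\ell-2}$. Hence
\[
	|G|\le C|G^*|\le C|U|n^{\ell-2}\,,
\]
and Theorem~\ref{thm:str} is proved. \qed

\begin{thebibliography}{99}

\bibitem{DEF}
M.~Deza, P.~Erd\H{o}s, and P.~Frankl,
\emph{Intersection properties of systems of finite sets},
Proc. London Math. Soc. (3) \textbf{36} (1978), 369--384.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado,
\emph{Intersection theorems for systems of finite sets},
Quart. J. Math. Oxford Ser. (2) \textbf{12} (1961), 313--320.

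\bibitem{FF}
P.~Frankl and Z.~F\"uredi,
\emph{Exact solution of some Tur\'an-type problems},
J. Combin. Theory Ser.~A \textbf{45} (1987), 226--262.

\bibitem{F}
Z.~F\"uredi,
\emph{On finite set-systems whose every intersection is a kernel of a star},
Discrete Math. \textbf{47} (1983), 129--132.

\bibitem{JJSW}
B.~Janzer, Z.~Jin, B.~Sudakov, and K.~Wu,
\emph{Sunflowers and Ramsey problems for restricted intersections},
arXiv:2504.15264.

\bibitem{K}
A.~Kupavskii,
\emph{Delta-system method: a survey},
arXiv:2508.20132.

\bibitem{L}
D.~Lubell,
\emph{A short proof of Sperner's lemma},
J. Combin. Theory \textbf{1} (1966), 299.

\bibitem{LP}
T.~{\L}uczak and J.~Polcyn,
\emph{Paths in hypergraphs: a rescaling phenomenon},
arXiv:1706.08465.

\bibitem{LPR}
T.~{\L}uczak, J.~Polcyn, and C.~Reiher,
\emph{A tale of stars and cliques},
arXiv:1707.01930.

\end{thebibliography}

\end{document}
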